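\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\st}{\::\:}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title{A short proof of the Gou\"ezel--Karlsson ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gou\"ezel and Karlsson on good times
for subadditive ergodic cocycles, including its uniformity and density
statements. We bound the cocycle by a constant plus the Birkhoff sums of a
function with small integral, and derive from this bound a maximal inequality
for its increments. Each step is a brief induction. The multiplicative ergodic
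theorem for semi-contractions follows, with a measurable choice of the metric
functional when the space is separable.
\end{abstract}

\maketitle

\section{Introduction}

When $1$-Lipschitz maps of a metric space are composed at random, the distance
travelled by a point is a subadditive cocycle. By Kingman's
theorem~\cite{Ki68}, the orbit therefore has an asymptotic speed. To show that
it also has an asymptotic direction, one needs times $n$ at which little is
lost in the triangle inequality, whichever intermediate point of the orbit is
used.

Gou\"ezel and Karlsson proved in~\cite{GK20} that such times exist for every
integrable subadditive cocycle with finite growth rate. They deduced a
multiplicative ergodic theorem valid in any metric space, and applied it to
bounded linear operators, holomorphic maps and Teichm\"uller spaces. The hard
part of their work is the subadditive theorem. The purpose of this note is to
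prove it by a much shorter argument.

The two theorems are recalled in Paragraphs~\ref{subsec:good}
and~\ref{subsec:products}, and Paragraph~\ref{subsec:earlier} compares our
argument with earlier ones. The subadditive theorem is proved in
Section~\ref{sec:subadd} and the multiplicative one in Section~\ref{sec:met}.

\subsection{Good times for subadditive cocycles}
\label{subsec:good}

Throughout, $T$ is an ergodic measure preserving transformation, invertible or
not, of a probability space $(\Omega,\mu)$. A \emph{subadditive cocycle} is a
sequence of measurable functions $a(n,\cdot):\Omega\to\mathbb{R}$, $n\geq 0$,
with $a(0,\cdot)=0$ and
\[
  a(n+m,\omega)\leq a(n,\omega)+a(m,T^n\omega)
\]
almost everywhere, for all $n,m\geq 0$. It is \emph{integrable} if
$a(1,\cdot)\in L^1(\mu)$, and its \emph{asymptotic average} is then
$A=\inf_{n\geq 1}\frac1n\int a(n,\omega)\dd\mu$. Kingman's theorem states that
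$a(n,\omega)/n\to A$ almost everywhere.

Given a sequence $\delta=(\delta_\ell)_{\ell\geq1}$ of positive numbers, call
$n$ a \emph{$\delta$-good time} for $\omega$ if
\begin{equation}
  \label{eq:good}
  \abs{a(n,\omega)-a(n-\ell,T^\ell\omega)-A\ell}\leq \ell\delta_\ell
  \qquad\text{for all }\ell\in[1,n].
\end{equation}
The \emph{upper density} of a set $U\subset\mathbb{N}$ is
$\limsup_{N}\abs{U\cap[1,N]}/N$. The following statement combines Theorem~1.1
and Remark~1.2 of~\cite{GK20}.

\begin{thm}[Gou\"ezel--Karlsson]
\label{thm:subadd}
Let $a$ be an integrable subadditive cocycle with $A>-\infty$. Then almost
every $\omega$ has infinitely many $\delta$-good times, for some positive
sequence $\delta=\delta(\omega)$ tending to $0$.

More precisely, for each $\rho\in(0,1)$ there are a positive sequence $\delta$
tending to $0$ and a set $O$ with $\mu(O)\geq 1-\rho$ such that the
$\delta$-good times of every $\omega\in O$ have upper density at least
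$1-\rho$.
\end{thm}

This theorem strengthens a result of Karlsson and
Margulis~\cite[Proposition~4.2]{KM99}, where the error is $\epsilon\ell$ for
large $\ell$, and the times depend on $\epsilon$. The density statement has
applications of its own, see for instance~\cite[\S5.4]{CD20}.

\subsection{Metric functionals and random products}
\label{subsec:products}

Let $(X,d)$ be a metric space with a base point $x_0$. For $x\in X$, put
$h_x=d(\cdot,x)-d(x_0,x)$. The \emph{metric functionals} of $X$ are the
elements of the closure $K$ of $\{h_x\st x\in X\}$ for the topology of
pointwise convergence. They are $1$-Lipschitz and vanish at $x_0$, so $K$ is
compact by Tychonoff's theorem.

Suppose that each $\omega$ is assigned a \emph{semi-contraction}
$\varphi(\omega)$, that is, a $1$-Lipschitz map from $X$ to itself. The
products
\[
  u(n,\omega)=\varphi(\omega)\varphi(T\omega)\dotsm\varphi(T^{n-1}\omega)
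\]
form an \emph{integrable ergodic cocycle} if all the maps
$\omega\mapsto u(n,\omega)x$ are measurable and
$\int d(x_0,\varphi(\omega)x_0)\dd\mu<\infty$. The next statement is
Theorem~1.3 of~\cite{GK20}.

\begin{thm}[Gou\"ezel--Karlsson]
\label{thm:met}
Let $u$ be an integrable ergodic cocycle of semi-contractions of $X$. Almost
every $\omega$ admits a metric functional $h^\omega$ with
\[
  \lim_{n\to\infty}-\frac1n h^\omega(u(n,\omega)x)
  =\lim_{n\to\infty}\frac1n d(x,u(n,\omega)x)
  \qquad\text{for all }x\in X.
\]
If $X$ is separable, then $\omega\mapsto h^\omega$ can be taken measurable for
the Borel $\sigma$-algebra of $K$.
\end{thm}

The last assertion is stated in~\cite{GK20} for a standard probability space
$\Omega$, an assumption that we will not need. For isometries of proper spaces
the theorem goes back to Karlsson and Ledrappier~\cite{KL06}. Their result has
also been extended in a different direction, to distance stationary sequences,
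by Carrasco, Lessa and Paquette~\cite{CLP19}.

\subsection{Relation to earlier proofs}
\label{subsec:earlier}

The only previous proof of Theorem~\ref{thm:subadd} that we know of is the
original one, which is also followed in Gou\"ezel's
formalization~\cite{G15}. It passes to the natural extension and reverses
time. It then bounds the density of bad times twice, once crudely for all
$\ell$ and once finely for large $\ell$. The fine bound
\cite[Lemma~2.2]{GK20} is the technical core: times are rounded to a
progression $s\mathbb{N}+t$, the rounding errors are truncated, and the
result is summed over $t$. Finally the bounds are made uniform on a large set
and transferred back to the original direction of time.

We replace this by the following observation. Suppose that $A=0$. At the cost
of a \emph{constant} $M$, the cocycle is bounded over any interval of time by
the Birkhoff sum of a nonnegative function with small integral. Now declare an
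increment of length $\ell$ bad if it is less than $-M-\epsilon\ell$, with the
\emph{same} constant $M$. When an orbit is cut into bad intervals and the gaps
between them, each bad interval cancels the constant spent on the gap before
it. This yields a maximal inequality which holds at every finite time and
covers all $\ell$ at once. No rounding, distinction between small and large
$\ell$, or reversal of time is required.

The surrounding techniques are borrowed. Cutting an orbit greedily into
intervals, and taking unit steps on a set of small measure, come from the
proofs of Kingman's theorem by Katznelson--Weiss~\cite{KW82} and
Steele~\cite{S89}. Both of our inductions are of this type, and the second is a
variant of the decomposition in~\cite[Lemma~2.1]{GK20}. Counting indices along
an orbit segment with a fixed endpoint and then integrating is the method of
F.~Riesz, used for subadditive cocycles in~\cite{KM99,K17}. The summation over
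a geometric sequence of precisions, the passage from mean density to upper
density, and the construction of $h^\omega$ from good times all
follow~\cite{GK20}.

\section{Subadditive cocycles and Birkhoff sums}
\label{sec:subadd}

This section contains the proof of Theorem~\ref{thm:subadd}. After removing a
null set together with its preimages under the iterates of $T$, subadditivity
holds everywhere. Replacing $a(n,\omega)$ by $a(n,\omega)-An$ does not change
the good times, so we assume that $A=0$. The definition of $A$ and Kingman's
theorem then give
\begin{equation}
  \label{eq:input}
  \int a(n,\omega)\dd\mu\geq0\quad\text{for all }n,
  \qquad
  \limsup_{n\to\infty}\frac{a(n,\omega)}{n}\leq 0\quad\text{for a.e.\ }\omega.
\end{equation}
We write $S_ng=\sum_{j=0}^{n-1}g\circ T^j$, with $S_0g=0$. The first lemma
compares $a$ with an additive cocycle.

\begin{lem}
\label{lem:domination}
For every $\eta>0$, there are a constant $M\geq0$ and a measurable function
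$g\geq0$ with $\int g\dd\mu\leq\eta$ such that
\begin{equation}
  \label{eq:domination}
  a(n,\omega)\leq M+S_ng(\omega)
  \qquad\text{for all $n\geq0$ and all $\omega$.}
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:input}, the sets
$E_M=\{\omega\st\forall n\geq 0,\ a(n,\omega)\leq M+\eta n/2\}$ increase to a
set of full measure as $M\to\infty$. Hence, for large $M$, the function
\[
  g=\eta/2+\abs{a(1,\cdot)}\,1_{\Omega\setminus E_M}
\]
has integral at most $\eta$. We check~\eqref{eq:domination} by induction on
$n$. It is clear if $n=0$ or $\omega\in E_M$. Otherwise,
\[
  a(n,\omega)\leq a(1,\omega)+a(n-1,T\omega)
  \leq g(\omega)+M+S_{n-1}g(T\omega)=M+S_ng(\omega).\qedhere
\]
\end{proof}

The second lemma is the maximal inequality. It turns this upper bound on the
cocycle into a lower bound on its increments, valid for most $n$ and $\omega$.

\begin{lem}
\label{lem:maximal}
Suppose that~\eqref{eq:domination} holds for a constant $M\geq0$ and an
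integrable function $g\geq0$. Let $\epsilon>0$ and
\[
  B_n=\{\omega\st\exists\ell\in[1,n],\
  a(n,\omega)-a(n-\ell,T^\ell\omega)<-M-\epsilon\ell\}.
\]
Then, for every $N\geq 1$,
\[
  \epsilon\sum_{n=1}^N\mu(B_n)\leq M+N\int g\dd\mu.
\]
\end{lem}

\begin{proof}
Let $k_N(\omega)$ be the number of indices $j\in[0,N-1]$ with
$T^j\omega\in B_{N-j}$. We show by induction on $N\geq0$ that, for all
$\omega$,
\begin{equation}
  \label{eq:pathwise}
  a(N,\omega)\leq M+S_Ng(\omega)-\epsilon k_N(\omega).
\end{equation}
The lemma follows by integration, since $\int a(N,\omega)\dd\mu\geq0$ and, by
invariance of the measure, $\int k_N\dd\mu=\sum_{n=1}^N\mu(B_n)$.

If $k_N(\omega)=0$, in particular if $N=0$, then~\eqref{eq:pathwise} is
just~\eqref{eq:domination}. Otherwise, let $j$ be the first index with
$T^j\omega\in B_{N-j}$. Take $\ell\in[1,N-j]$ as in the definition of
$B_{N-j}$, and put $m=j+\ell$. Of the indices counted by $k_N(\omega)$, none
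lies in $[0,j)$, at most $\ell$ lie in $[j,m)$, and exactly
$k_{N-m}(T^m\omega)$ lie in $[m,N)$. Thus
$k_N(\omega)\leq\ell+k_{N-m}(T^m\omega)$, and
\begin{align*}
  a(N,\omega)
  &\leq a(j,\omega)+a(N-j,T^j\omega)\\
  &\leq \bigl(M+S_jg(\omega)\bigr)
       +\bigl(a(N-m,T^m\omega)-M-\epsilon\ell\bigr)\\
  &\leq S_jg(\omega)+M+S_{N-m}g(T^m\omega)
       -\epsilon k_{N-m}(T^m\omega)-\epsilon\ell\\
  &\leq M+S_Ng(\omega)-\epsilon k_N(\omega).
\end{align*}
The second line uses~\eqref{eq:domination} and the choice of $\ell$, the third
uses the induction hypothesis for $N-m<N$, and the last uses $g\geq0$.
\end{proof}

It remains to apply this inequality to a sequence of values of $\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:subadd}]
Consider the two-sided version of $B_n$,
\[
  C_n(\epsilon,M)=\{\omega\st\exists\ell\in[1,n],\
  \abs{a(n,\omega)-a(n-\ell,T^\ell\omega)}>M+\epsilon\ell\}.
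\]
We claim that for every $\epsilon>0$ there is $M\geq1$ such that
\begin{equation}
  \label{eq:mean}
  \sum_{n=1}^N\mu(C_n(\epsilon,M))\leq\epsilon N
  \qquad\text{for all }N\geq1.
\end{equation}
Take $g$ and $M$ from Lemma~\ref{lem:domination} with $\eta=\epsilon^2/3$.
Increasing $M$ preserves~\eqref{eq:domination}, so by~\eqref{eq:input} we may
assume that $M\geq 1$ and that
$\{\omega\st\exists\ell\geq1,\ a(\ell,\omega)>M+\epsilon\ell\}$ has measure at
most $\epsilon/3$. This set contains $C_n(\epsilon,M)\setminus B_n$, because
$a(n,\omega)-a(n-\ell,T^\ell\omega)\leq a(\ell,\omega)$. By
Lemma~\ref{lem:maximal}, the sum in~\eqref{eq:mean} is therefore at most
$M/\epsilon+2\epsilon N/3$. This gives the required bound for all but finitely
many $N$. Each $C_n(\epsilon,M)$ decreases to the empty set as $M\to\infty$, so
a further increase of $M$ removes these exceptions and creates no new ones. The
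claim is proved.

Fix $\rho\in(0,1)$. For $i\geq1$, let $\epsilon_i=2^{-i}\rho^2$, let $M_i\geq1$
be the corresponding constant in~\eqref{eq:mean}, and define
\[
  \delta_\ell=\inf_{i\geq1}\,(\epsilon_i+M_i/\ell).
\]
Then $\delta_\ell\geq1/\ell>0$, and $\delta_\ell\to0$ since
$\limsup_\ell\delta_\ell\leq\epsilon_i$ for each $i$. If $n$ is not
$\delta$-good for $\omega$, then $\omega\in\bigcup_iC_n(\epsilon_i,M_i)$. Hence
the proportion $p_N(\omega)$ of such times $n$ in $[1,N]$ satisfies
$\int p_N\dd\mu\leq\sum_i\epsilon_i=\rho^2$. Fatou's lemma gives
$\int\liminf_Np_N\dd\mu\leq\rho^2$, so by Markov's inequality the set
\[
  O=\{\omega\st\liminf_{N\to\infty}p_N(\omega)\leq\rho\}
\]
has measure at least $1-\rho$. This is the second assertion of the theorem. The
first follows, since the sets $O$ obtained for $\rho=1/2,1/3,\dotsc$ cover
almost all of $\Omega$.
\end{proof}

We close the section with two comments on the hypotheses that were used.

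\begin{rem}
Only the easy half of Kingman's theorem enters~\eqref{eq:input}, and it is a
classical consequence of Birkhoff's theorem. Indeed, fix $s\geq1$ and let
$n\geq2s$. Cut $[0,n]$ at the points of a residue class modulo $s$, and cut the
two incomplete end pieces into unit intervals. Applying subadditivity and
averaging over the $s$ classes, we get
\[
  a(n,\omega)\leq\frac1s\sum_{j=0}^{n-s}a(s,T^j\omega)
  +\sum_{j=0}^{s-1}\bigl(\abs{a(1,T^j\omega)}+\abs{a(1,T^{n-1-j}\omega)}\bigr).
\]
By Birkhoff's theorem, the right side divided by $n$ tends almost everywhere to
$\frac1s\int a(s,\omega)\dd\mu$. Thus $\limsup_n a(n,\omega)/n\leq A$. The other
half comes out of the proof when $A$ is finite: any good time $n\geq\ell$ gives
\[
  a(\ell,\omega)\geq a(n,\omega)-a(n-\ell,T^\ell\omega)\geq(A-\delta_\ell)\ell.
\]
\end{rem}

\begin{rem}
Ergodicity was used only to obtain~\eqref{eq:input}. If $T$ is merely measure
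preserving and $A>-\infty$, Kingman's theorem says that $a(n,\omega)/n$
converges almost everywhere to an invariant integrable function
$\bar a(\omega)$ with integral $A$. The cocycle $a(n,\omega)-n\bar a(\omega)$
satisfies~\eqref{eq:input}, so Theorem~\ref{thm:subadd} holds with
$\bar a(\omega)$ in place of $A$ in~\eqref{eq:good}. The non-ergodic case is
also treated in~\cite{G15}.
\end{rem}

\section{Application to random products}
\label{sec:met}

The first half of the proof below is the argument of~\cite{GK20}, included for
completeness. In the second half, a standard device from descriptive set theory
takes the place of Lusin's theorem and of the measurable selection theorem used
there.

\begin{proof}[Proof of Theorem~\ref{thm:met}]
Write $x_n=u(n,\omega)x_0$ and $a(n,\omega)=d(x_0,x_n)$. For $\ell\leq n$ we
have $u(n,\omega)=u(\ell,\omega)u(n-\ell,T^\ell\omega)$, and $u(\ell,\omega)$
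is $1$-Lipschitz. Therefore
\[
  d(x_\ell,x_n)\leq a(n-\ell,T^\ell\omega).
\]
In particular $a$ is an integrable subadditive cocycle, with $A\geq0$. Apply
Theorem~\ref{thm:subadd} with $\rho=1/2,1/3,\dotsc$. Almost every $\omega$ lies
in one of the resulting sets $O$. Take the first such set, let $\delta$ be the
associated sequence, and let $n_1<n_2<\dotsb$ be the $\delta$-good times of
$\omega$. Each $n_i$ is a measurable function of $\omega$. For
$1\leq\ell\leq n_i$,
\[
  h_{x_{n_i}}(x_\ell)\leq a(n_i-\ell,T^\ell\omega)-a(n_i,\omega)
  \leq-(A-\delta_\ell)\ell.
\]
Let $h^\omega$ be any cluster point of the sequence $(h_{x_{n_i}})_{i\geq1}$ in
the compact space $K$. Evaluation at $x_\ell$ is continuous on $K$, and
$h^\omega$ is $1$-Lipschitz and vanishes at $x_0$. Hence
\[
  (A-\delta_\ell)\ell\leq-h^\omega(x_\ell)\leq a(\ell,\omega)
  \qquad\text{for all }\ell\geq1.
\]
As $\limsup_\ell a(\ell,\omega)/\ell\leq A$ almost everywhere, both limits in
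the theorem exist and equal $A$ for $x=x_0$. Passing from $x_0$ to another
point $x$ changes $h^\omega(u(n,\omega)x)$ and $d(x,u(n,\omega)x)$ by at most
$2d(x,x_0)$, which does not affect the limits.

Suppose now that $X$ is separable. We have to choose the cluster point
measurably. Restriction to a countable dense subset of $X$ embeds $K$ in
$\mathbb{R}^{\mathbb{N}}$, so $K$ is metrizable. Every nonempty compact
metrizable space is a continuous image of the Cantor set
$\mathcal{C}\subset[0,1]$, see~\cite[Theorem~4.18]{Ke95}. Let
$\pi:\mathcal{C}\to K$ be a continuous surjection, and let
$\sigma(h)=\min\pi^{-1}(h)$. The function $\sigma$ is Borel, since each set
$\{\sigma\leq t\}=\pi(\mathcal{C}\cap[0,t])$ is compact. Put
\[
  h^\omega=\pi\Bigl(\liminf_{i\to\infty}\sigma(h_{x_{n_i}})\Bigr),
\]
and $h^\omega=h_{x_0}$ on the null set where the $n_i$ are undefined. This is
measurable in $\omega$, because the $n_i$ and the $x_n$ are measurable and
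$x\mapsto h_x$ is continuous. It is a cluster point of $(h_{x_{n_i}})$, because
the lower limit is the limit of a subsequence, $\pi$ is continuous, and
$\pi\circ\sigma$ is the identity.
\end{proof}

If $\Omega$ is a standard probability space with its completed
$\sigma$-algebra, a measurable map to $K$ agrees almost everywhere with a Borel
map, so this includes the measurability assertion of~\cite{GK20}.

\begin{thebibliography}{CLP19}

\bibitem[CD20]{CD20} Cantat, Serge; Dujardin, Romain. Random dynamics on real
and complex projective surfaces. arXiv:2006.04394.

\bibitem[CLP19]{CLP19} Carrasco, Mat\'ias; Lessa, Pablo; Paquette, Elliot. On
the speed of distance stationary sequences. arXiv:1912.12523.

\bibitem[G15]{G15} Gou\"ezel, S\'ebastien. Ergodic Theory. Archive of Formal
Proofs, theory \texttt{Gouezel\_Karlsson}.

\bibitem[GK20]{GK20} Gou\"ezel, S\'ebastien; Karlsson, Anders. Subadditive and
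multiplicative ergodic theorems. J. Eur. Math. Soc. 22 (2020), no.~6,
1893--1915. Statement numbers refer to the preprint arXiv:1509.07733.

\bibitem[K17]{K17} Karlsson, Anders. A proof of the subadditive ergodic
theorem. Groups, graphs and random walks, London Math. Soc. Lecture Note Ser.
436, Cambridge University Press, 2017.

\bibitem[KL06]{KL06} Karlsson, Anders; Ledrappier, Fran\c{c}ois. On laws of
large numbers for random walks. Ann. Probab. 34 (2006), no.~5, 1693--1706.

\bibitem[KM99]{KM99} Karlsson, Anders; Margulis, Gregory A. A multiplicative
ergodic theorem and nonpositively curved spaces. Comm. Math. Phys. 208 (1999),
no.~1, 107--123.

\bibitem[KW82]{KW82} Katznelson, Yitzhak; Weiss, Benjamin. A simple proof of
some ergodic theorems. Israel J. Math. 42 (1982), no.~4, 291--296.

\bibitem[Ke95]{Ke95} Kechris, Alexander S. Classical descriptive set theory.
Graduate Texts in Mathematics 156, Springer, New York, 1995.

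\bibitem[Ki68]{Ki68} Kingman, J. F. C. The ergodic theory of subadditive
stochastic processes. J. Roy. Statist. Soc. Ser. B 30 (1968), 499--510.

\bibitem[S89]{S89} Steele, J. Michael. Kingman's subadditive ergodic theorem.
Ann. Inst. H. Poincar\'e Probab. Statist. 25 (1989), no.~1, 93--98.

\end{thebibliography}
\end{document}
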